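# Regenerative partitions by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman proved that the law of the deleted part of a regenerative random partition can be prescribed freely, that it determines the law of the partition, and that regeneration is inherited by samples. Their proof uses a Markov chain on fragmented permutations. We obtain all three assertions from one application of the product rule to a polynomial identity. The same calculation in noncommuting variables gives the associated regenerative composition, and the representation by a Laplace exponent follows. We also give a short proof of their characterisation of the two-parameter family, under a weaker hypothesis.

## 1. Introduction

View a partition $\lambda\vdash n$ as an allocation of $n$ balls to unlabelled nonempty boxes. Given a random partition $\pi_n$ of $n$, let $\pi_m$ be the partition formed by a uniform sample of $m$ balls without replacement, for $0\le m\le n$. Write $p(\lambda)=\mathbb P(\pi_m=\lambda)$ for $\lambda\vdash m$, and write $\lambda\setminus k$ for $\lambda$ with one part $k$ deleted.

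Call $\pi_m$ *regenerative* with respect to deletion of a random part $X_m\in\pi_m$ if

$$
\mathbb P(\pi_m=\lambda,\ X_m=k)=\mathbb P(X_m=k)\,p(\lambda\setminus k)\qquad(k\in\lambda\vdash m). \tag{1}
$$

A *partition structure* is a sequence of laws of $\pi_1,\pi_2,\dots$ consistent under sampling. It is regenerative if every $\pi_m$ is regenerative with respect to some part.

The main theorem of Gnedin and Pitman [1] is the following. It is Theorem 3 in the August 2004 version, whose numbering we use.

**Theorem 1.** *Let $q(n,\cdot)$ be any probability distribution on $\{1,\dots,n\}$. There is a unique joint law of a random partition $\pi_n$ of $n$ and a part $X_n\in\pi_n$ such that $X_n$ has law $q(n,\cdot)$ and $\pi_n$ is regenerative with respect to deletion of $X_n$.*

*Moreover, for $1\le m\le n$ the sample $\pi_m$ is regenerative with respect to deletion of a part $X_m$ whose law $q(m,\cdot)$ is that of $H_m$ given $H_m>0$. Here $H_m$ is the number of sampled balls that come from a distinguished box of size $X_n$.*

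### Previous work

The proof in [1, §3] constructs a Markov chain on pairs consisting of a permutation and a composition. It then:

1. projects this chain to chains on compositions and partitions;
2. identifies regenerative laws with stationary laws;
3. proves uniqueness of the stationary law by a reachability argument;
4. compares sizes $n$ and $m$, using a further projection and the independence of the permutation and the composition in equilibrium.

The chain is a move-to-front walk akin to those of Brown and Diaconis [8]. Later accounts of the result appear in [3, §4.2] and [4, §9]. I know of no simpler published proof.

For compositions, a direct algebraic treatment was already available [2, Proposition 3.3]. There the deleted part is the first one, so it can be read from the composition. The difficulty for partitions is that the deleted part cannot be read from the partition.

### What is new

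The new contribution is the proof of Theorem 1 in Section 2. A single identity, (4), gives existence when used from $1$ up to $n$. It gives inheritance and uniqueness when used from $n$ down to $1$. The proof needs no auxiliary process, no Markov chain theory, no positivity assumption and no cited result.

Sections 3 and 4 are not needed for Theorem 1. Section 3 derives its known consequences, the correspondence with compositions and the representation by a Laplace exponent. Section 4 gives a new proof of the other theorem of [1], which characterises the two-parameter family. It rests on Proposition 5, a uniqueness statement for general deletion kernels that I have not seen elsewhere.

Several ingredients are known. The recursion $(\mathrm R_m)$ below appears in [4] in another notation. The existence step is a polynomial form of the sufficiency calculation in [2, Proposition 3.3]. The operator $D$ is classical: if $x_k/k!$ is read as the $k$th complete symmetric function, then $D$ is differentiation with respect to the first power sum [10, §I.5].

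## 2. Proof of Theorem 1

For $0\le k\le m\le n$ put

$$
h(m,k)=\mathbb P(H_m=k)=\sum_{j=1}^n q(n,j)\binom jk\binom{n-j}{m-k}\Big/\binom nm .
$$

These numbers depend only on $q(n,\cdot)$. The distinguished box is nonempty, so $h(m,0)<1$ for $m\ge1$. By definition, $q(m,k)=h(m,k)/(1-h(m,0))$ for $1\le k\le m$. Discarding a random ball from a sample of size $m$ gives

$$
m\,h(m-1,k)=(k+1)\,h(m,k+1)+(m-k)\,h(m,k)\qquad(0\le k<m). \tag{2}
$$

**The definitions in polynomial form.** Let $x_1,x_2,\dots$ be indeterminates and set $x_0=1$. Encode $\lambda$ by the monomial $x_\lambda=x_{\lambda_1}x_{\lambda_2}\cdots$. Encode a law on partitions of $m$ by $P_m=\sum_{\lambda\vdash m}p(\lambda)x_\lambda$, so that $P_0=1$. Let $D$ be the linear operator defined by the product rule and

$$
Dx_k=k\,x_{k-1}\qquad(k\ge1).
$$

Then $Dx_\lambda$ is the sum, over all balls, of the monomial left when that ball is removed. Hence the laws $P_0,\dots,P_n$ are consistent under sampling exactly when

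$$
DP_m=mP_{m-1} \tag{$\mathrm S_m$}
$$

holds for $1\le m\le n$.

For a part $X_m$ with law $q(m,\cdot)$, definition (1) says that

$$
\sum_{\lambda\vdash m}\mathbb P(\pi_m=\lambda,\ X_m=k)\,x_\lambda=q(m,k)\,x_kP_{m-k}\qquad(1\le k\le m). \tag{3}
$$

Such a part exists exactly when

$$
P_m=\sum_{k=1}^m q(m,k)\,x_kP_{m-k}. \tag{$\mathrm R_m$}
$$

Indeed, summing (3) over $k$ gives $(\mathrm R_m)$. Conversely, if $(\mathrm R_m)$ holds, then (3) defines a joint law with the required marginals and with $X_m\in\pi_m$.

**The calculation.** Put

$$
Q_m=\sum_{k=0}^m h(m,k)\,x_kP_{m-k}.
$$

Then $Q_0=P_0$. For $m\ge1$, the term $k=0$ is $h(m,0)P_m$ with $h(m,0)<1$, so $(\mathrm R_m)$ is equivalent to $Q_m=P_m$.

Suppose that $(\mathrm S_j)$ holds for $1\le j<m$. The product rule gives

$$
\begin{aligned}
DQ_m={}&\sum_{k=1}^{m}k\,h(m,k)\,x_{k-1}P_{m-k}
+\sum_{k=0}^{m-1}(m-k)\,h(m,k)\,x_kP_{m-1-k}\\
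&+h(m,0)\,(DP_m-mP_{m-1}).
\end{aligned}
$$

Shift the index in the first sum and use (2). The result is

$$
\boxed{\,DQ_m-mQ_{m-1}=h(m,0)\,(DP_m-mP_{m-1}).\,} \tag{4}
$$

**Existence.** Starting from $P_0=1$, define $P_1,\dots,P_n$ by $(\mathrm R_1),\dots,(\mathrm R_n)$. Each $P_m$ is a mixture of laws on partitions of $m$, hence is such a law, and $Q_m=P_m$ for every $m$. If $(\mathrm S_j)$ holds for all $1\le j<m$, then (4) reads

$$
(1-h(m,0))\,(DP_m-mP_{m-1})=0,
$$

so $(\mathrm S_m)$ holds. By induction the laws are consistent, and $(\mathrm R_n)$ supplies the required part $X_n$.

**Inheritance and uniqueness.** Take any pair $(\pi_n,X_n)$ as in the theorem, and let $P_m$ be the law of its sample $\pi_m$. Every $(\mathrm S_m)$ holds, so (4) gives $DQ_m=mQ_{m-1}$. Thus $(P_m)$ and $(Q_m)$ obey the same downward recursion. They agree at $m=n$ by hypothesis, so they agree for all $m$.

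Hence every $(\mathrm R_m)$ holds, which is the second assertion of the theorem. These equations determine $P_1,\dots,P_n$ from $q(n,\cdot)$, and (3) then determines the joint law of $(\pi_n,X_n)$. ∎

## 3. Compositions and the Laplace exponent

A composition is an allocation to an ordered row of nonempty boxes, and sampling preserves the order. A random composition is *regenerative* if, given that its first part is $k$, the rest is distributed as its sample of size $n-k$.

**Corollary 2** ([1]).

(a) *For each $q(n,\cdot)$ there is a unique law of a regenerative composition of $n$ whose first part has law $q(n,\cdot)$. It gives $(k_1,\dots,k_\ell)$ the probability*

$$
\prod_{i=1}^{\ell}q(k_i+\dots+k_\ell,\ k_i). \tag{5}
$$

*Forgetting the order gives the partition $\pi_n$ of Theorem 1. Listing the parts of $\pi_n$ in order of successive deletion gives back the law (5).*

(b) *The law of a regenerative partition $\pi_n$ determines $q(n,\cdot)$. Hence forgetting the order is a bijection between laws of regenerative compositions and laws of regenerative partitions.*

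*Proof.* (a) The calculation in Section 2 never interchanges two factors, so we may let $x_1,x_2,\dots$ be noncommuting. Monomials now encode compositions, and $(\mathrm S_m)$ still expresses consistency. The $k$th summand of $(\mathrm R_m)$ consists of the words beginning with $x_k$. So $(\mathrm R_m)$ says precisely that the composition is regenerative with first part of law $q(m,\cdot)$.

The same proof therefore gives existence and uniqueness. Expanding the recursion gives (5), and letting the variables commute gives the law of $\pi_n$.

For successive deletion, put $d(\lambda,k)=\mathbb P(X_m=k\mid\pi_m=\lambda)$, with an arbitrary choice of part when $p(\lambda)=0$. If $\lambda$ has parts $k_1,\dots,k_\ell$, the probability that they are the parts deleted, in this order, is

$$
p(\lambda)\,d(\lambda,k_1)\,d(\lambda\setminus k_1,k_2)\cdots .
$$

Repeated use of (1) turns this product into (5).

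(b) The inversion used here comes from [2]. Assume $n\ge2$. Let $b_m$ be the probability that $\pi_m$ has one part, and let $\varphi_m=1-h(m,0)$. If $b_2=1$, then $\pi_n$ has one part and $X_n=n$.

Otherwise $0\le b_m\le b_2<1$ for $m\ge2$. By $(\mathrm R_m)$ we have $b_m=q(m,m)$, so inclusion–exclusion gives

$$
b_m\varphi_m=h(m,m)=\sum_{j=1}^m(-1)^{j-1}\binom mj\varphi_j .
$$

Since $b_m\ne\pm1$ for $m\ge 2$, these equations determine the ratios $\varphi_m/\varphi_1$ recursively. As $\varphi_n=1$, they determine every $h(m,0)$. By induction on $k$, (2) then determines every $h(m,k)$, including $h(n,k)=q(n,k)$. ∎

**Corollary 3** ([1, 2]). *Regenerative partition structures correspond bijectively to probability measures $\Lambda$ on $[0,1]$. The correspondence is given by $(\mathrm R_m)$ with $q(m,k)=\Phi(m,k)/\Phi(m)$, where*

$$
\Phi(m,k)=\binom mk\int_{[0,1]} u^{k-1}(1-u)^{m-k}\,\Lambda(du),\qquad \Phi(m)=\sum_{k=1}^m\Phi(m,k). \tag{6}
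$$

By the binomial theorem,

$$
\Phi(m)=m\,\Lambda\{0\}+\int_{(0,1]}\bigl(1-(1-u)^m\bigr)\,u^{-1}\Lambda(du).
$$

This is the Laplace exponent at $m$, normalised by $\Phi(1)=1$, of a subordinator with drift $\Lambda\{0\}$. Its Lévy measure on $(0,\infty]$ is the image of $u^{-1}\Lambda(du)$ under $u\mapsto-\log(1-u)$.

*Proof.* We use Hausdorff's moment theorem [9] in the following form. Suppose that $w(m,k)\ge0$ for $1\le k\le m<\infty$, that $w(1,1)=1$, and that

$$
w(m-1,k)=w(m,k)+w(m,k+1)\qquad(1\le k<m).
$$

Then $w(m,k)=\int u^{k-1}(1-u)^{m-k}\Lambda(du)$ for a unique probability measure $\Lambda$ on $[0,1]$.

Given a regenerative structure, Corollary 2(b) assigns a unique $q(n,\cdot)$ to each $n$. Let $h_n$ be the associated array $h$. For $N>n$, Theorem 1 and this uniqueness show that $(h_N(n,k))_{k\ge1}$ is a positive multiple of $(h_n(n,k))_{k\ge1}$. By (2), the same factor relates all entries with $1\le k\le m\le n$. Thus

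$$
\Phi(m,k):=h_n(m,k)/h_n(1,1)
$$

does not depend on $n\ge m$, and normalising its $m$th row gives $q(m,\cdot)$. By (2), the array $w(m,k)=\Phi(m,k)/\binom mk$ satisfies Hausdorff's hypotheses. This gives (6).

Conversely, given $\Lambda$, the array (6) satisfies (2) for $k\ge1$, and $\Phi(n)\ge\Phi(1)=1$. Apply Theorem 1 to $q(n,k)=\Phi(n,k)/\Phi(n)$. By (2), $h_n(m,k)=\Phi(m,k)/\Phi(n)$ for $k\ge1$. So $q(m,\cdot)$ and $P_m$ do not depend on $n\geq m$, and they define a regenerative structure. The two constructions are mutually inverse. ∎

## 4. The two-parameter family

A *deletion kernel* $d$ assigns to each $\lambda$ a probability distribution $d(\lambda,\cdot)$ on its distinct part sizes. A structure is regenerative with respect to $d$ if (1) holds for every $m$ when $X_m$ is chosen according to $d(\pi_m,\cdot)$.

Let $\lambda\vdash n$ have $\ell$ parts, of which $a_k$ are equal to $k$. For $\tau\in[0,1]$ define

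$$
d_\tau(\lambda,k)=\frac{a_k}{n}\cdot\frac{(n-k)\tau+k(1-\tau)}{1-\tau+(\ell-1)\tau}\qquad(\ell\ge2).
$$

When $\ell=1$, the only part is deleted.

Write $(z)_j=z(z+1)\cdots(z+j-1)$. For $0\le\alpha<1$ and $\theta>-\alpha$, Pitman's $(\alpha,\theta)$ partition structure [7] is

$$
p_{\alpha,\theta}(\lambda)=\frac{n!\,\prod_{i=1}^{\ell-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_k\frac1{a_k!}\left(\frac{(1-\alpha)_{k-1}}{k!}\right)^{a_k}. \tag{7}
$$

**Theorem 4** ([1, Theorem 2]). *The partition structures regenerative with respect to $d_\tau$ are exactly the $p_{\alpha,\theta}$ with*

$$
(\alpha,\theta)=(t\tau,\ t(1-\tau)),\qquad 0<t<1/\tau,
$$

*together with the two limiting cases, the one-box structure and the all-singletons structure. Here $1/0=\infty$.*

The case $\tau=0$ is Kingman's characterisation of the Ewens formula [6]; see also [5]. The proof in [1] interchanges two deletions, solves the resulting functional equation to obtain a product form, and then solves the consistency equations for the factors. The following proposition replaces those steps. It assumes regeneration only when the deleted part is a singleton.

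**Proposition 5.** *Let $d$ be any deletion kernel with $d(\lambda,1)>0$ whenever $1\in\lambda$, and let $c\in[0,1]$. There is at most one partition structure $p$ with $p(1,1)=c$ for which there exist numbers $s_n$ satisfying*

$$
p(\lambda)\,d(\lambda,1)=s_n\,p(\lambda\setminus1)\qquad(1\in\lambda\vdash n). \tag{8}
$$

*Proof.* If $c=0$, any two balls share a box almost surely, so $p$ is the one-box structure.

Let $c>0$, and write $1^n$ for the partition into $n$ singletons. We show by induction that $P_n$ is determined and that $p(1^n)>0$. This is clear for $n\le2$. For $n\ge3$, take the coefficient of $x_1^{n-1}$ in $(\mathrm S_n)$ and apply (8):

$$
p(1^{n-1})=p(1^n)+\frac2n\,p(2,1^{n-2})
=s_n\left(p(1^{n-1})+\frac{2\,p(2,1^{n-3})}{n\,d((2,1^{n-2}),1)}\right).
$$

By the induction hypothesis, this determines $s_n$ and shows that $s_n>0$. So (8) determines $p(\lambda)$ for every $\lambda\vdash n$ containing a singleton, and $p(1^n)>0$.

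The difference $F$ of two candidates for $P_n$ therefore does not involve $x_1$. It has no constant term, and $DF=0$ by $(\mathrm S_n)$. If $F\ne0$, let $x_r$ be the variable of least index occurring in $F$, so $r\ge2$. Then

$$
DF=r\,x_{r-1}\,\frac{\partial F}{\partial x_r}+(\text{terms not involving }x_{r-1})\ne0,
$$

a contradiction. ∎

*Proof of Theorem 4.* The two limiting structures are regenerative for every kernel. For the other listed structures and $\ell\ge2$,

$$
d_\tau(\lambda,k)=\frac{a_k}{n}\cdot\frac{(n-k)\alpha+k\theta}{\theta+(\ell-1)\alpha}.
$$

For $k\in\lambda$, cancellation in (7) gives

$$
p_{\alpha,\theta}(\lambda)\,d_\tau(\lambda,k)
=\binom nk\frac{(1-\alpha)_{k-1}}{(\theta+n-k)_k}\cdot\frac{(n-k)\alpha+k\theta}{n}\cdot p_{\alpha,\theta}(\lambda\setminus k).
$$

The coefficient on the right, which is the decrement matrix of [2], depends only on $n$ and $k$. Summing over $\lambda\ni k$ identifies it as $\mathbb P(X_n=k)$. This proves (1) for $k<n$, and the case $k=n$ is automatic.

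Finally,

$$
p_{\alpha,\theta}(1,1)=\frac{t}{1+(1-\tau)t}
$$

runs through $(0,1)$ as $t$ runs through $(0,1/\tau)$. The limiting structures give the values $0$ and $1$. The list thus contains a regenerative structure for every $c\in[0,1]$, and by Proposition 5 there are no others. ∎

## References

1. A. Gnedin and J. Pitman, *Regenerative partition structures*, Electron. J. Combin. 11(2) (2005), R12. arXiv:math/0408071.
2. A. Gnedin and J. Pitman, *Regenerative composition structures*, Ann. Probab. 33 (2005), 445–479. arXiv:math/0307307.
3. A. Gnedin, *Regeneration in random combinatorial structures*, Probab. Surveys 7 (2010), 105–156. arXiv:0901.4444.
4. R. Dong, A. Gnedin and J. Pitman, *Exchangeable partitions derived from Markovian coalescents*, Ann. Appl. Probab. 17 (2007), 1172–1201. arXiv:math/0603745.
5. A. Gnedin, C. Haulk and J. Pitman, *Characterizations of exchangeable partitions and random discrete distributions by deletion properties*, in Probability and Mathematical Genetics, Cambridge Univ. Press, 2010. arXiv:0909.3642.
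6. J. F. C. Kingman, *Random partitions in population genetics*, Proc. Roy. Soc. London Ser. A 361 (1978), 1–20.
7. J. Pitman, *Exchangeable and partially exchangeable random partitions*, Probab. Theory Related Fields 102 (1995), 145–158.
8. K. S. Brown and P. Diaconis, *Random walks and hyperplane arrangements*, Ann. Probab. 26 (1998), 1813–1854.
9. F. Hausdorff, *Momentprobleme für ein endliches Intervall*, Math. Z. 16 (1923), 220–248.
10. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.
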